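\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\srp}{srp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\negl}{O\left(n^{-\infty}\right)}
\allowdisplaybreaks

\title{An asymptotic formula for partitions into distinct parts with prescribed reciprocal sum}
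\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number of partitions of $n$ into distinct parts whose reciprocals sum to a given rational number $\alpha$. For $\alpha=1$, it counts the partitions whose existence was shown by Graham in 1963. The formula is uniform for $\alpha$ bounded away from $0$, with no restriction on the denominator, and it holds as soon as $n$ exceeds the least size at which $\alpha$ occurs by a fixed proportion. Its main term is a product of a real density and $p$-adic densities. We also obtain a local--global principle for Graham's threshold and Tur\'an inequalities of all orders.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

A {\it partition into distinct parts} is a finite set $\lambda$ of positive integers, and its {\it size} $|\lambda|$ is the sum of its elements. Let $\cD_n$ be the set of such partitions of size $n$. Their generating function $\prod_{m\ge1}(1+q^m)$ is essentially modular, and Hardy and Ramanujan \cite{HR} showed that
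\begin{equation}\label{E:HR}
	\#\cD_n\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}n^{3/4}}\qquad(n\to\infty).
\end{equation}
In this paper we refine \eqref{E:HR} according to the sum of the reciprocals of the parts. Define
\[
	\srp(\lambda):=\sum_{m\in\lambda}\frac1m,\qquad b(n;\alpha):=\#\{\lambda\in\cD_n:\srp(\lambda)=\alpha\}.
\]

Graham \cite{Gr} proved that $b(n;1)>0$ for $n\ge78$. More generally, he showed that for every rational $\alpha>0$ there is a least $n_\alpha$ such that $b(n;\alpha)>0$ for all $n\ge n_\alpha$. Prompted by this, Kim and Kim \cite{KK} began to study the distribution of $\srp$ on $\cD_n$ and found its mean and variance. Bringmann, Kim, and Kim obtained expansions of Rademacher type for the first two moments \cite{BKK1} and then studied the modularity of all moments \cite{BKK2}. Bridges \cite{Br} proved that $2\srp-\log\sqrt{3n}$ converges in law to the random harmonic series $\sum\pm\frac1m$.

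These results treat $\srp(\lambda)$ as a real number. They do not determine the individual counts $b(n;\alpha)$, which also depend on $\alpha$ $p$-adically for every prime $p$. For related counting problems, logarithmic asymptotics are available. Conlon, Fox, He, Mubayi, Pham, Suk, and Verstra\"ete \cite{CF} and Liu and Sawhney \cite{LS} found the exponential growth rate of the number of subsets of $\{1,\dots,n\}$ with reciprocal sum $1$. Raghava \cite{Ra} found several terms of the logarithm of the number of partitions into fractions of bounded height. Here we determine $b(n;\alpha)$ up to a factor $1+o(1)$, uniformly in $\alpha$.

We first describe the range. Let $\Z_{(p)}$ be the ring of rationals with denominator coprime to $p$. Allowing the empty partition, put
\[
	\nu(\alpha):=\min\{|\lambda|:\srp(\lambda)=\alpha\},\qquad
	\nu_p(\alpha):=\min\{|\lambda|:\srp(\lambda)-\alpha\in\Z_{(p)}\}.
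\]
Thus $\nu_p(\alpha)\le\nu(\alpha)$, and $\nu_p(\alpha)=0$ unless $p$ divides the denominator of $\alpha$. For $0<\e<1$, we call $(n,\alpha)$ {\it $\e$-admissible} if $\alpha\ge\e$ is rational and at least one of the following holds:
\begin{itemize}
	\item[(G)] $\nu(\alpha)\le(1-\e)n$;
	\item[(L)] $\sum_p\nu_p(\alpha)\le(1-\e)n$ and $\alpha\le\frac13\log n$.
\end{itemize}

We next define the main term. For $s>0$ and $u\in\R$, let $w_m:=e^{-sm-u/m}$. Under the measure $\PP=\PP_{s,u}$, each $m\le n$ belongs to $\lambda$ independently with probability $\frac{w_m}{1+w_m}$. The {\it $p$-adic density} of $\alpha$ is
\[
	\sigma_p(s,u):=\PP\left(\srp(\lambda)-\alpha\in\Z_{(p)}\right),
\]
and we define $\Phi=\Phi_{n,\alpha}$ by
\[
	e^{\Phi(s,u)}:=e^{sn+u\alpha}\prod_{m\le n}\left(1+e^{-sm-\frac um}\right)\prod_{p\le n}\sigma_p(s,u).
\]
For the real place, take independent $Y_m\in\{0,1\}$ with $\EE Y_m=(1+e^{u/m})^{-1}$, and set
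\[
	H_u:=\sum_{m\ge1}\frac{Y_m-\EE Y_m}m,\qquad
	\chi_u(x):=\EE\exp\left(\frac{ixH_u}{\sqrt{\Var H_u}}\right),\qquad
	\Theta(u):=\frac1{\sqrt{2\pi}}\int_\R\chi_u(x)\,dx.
\]
Note that $2H_0$ is the random harmonic series. By Lemma \ref{L:Theta}, $\Theta$ is positive and continuous and tends to $1$ as $|u|\to\infty$. Finally, let
\[
	\cR_K:=\left\{(s,u):K^{-1}\le s\sqrt n\le K,\ |u|\le K\sqrt n\right\}.
\]

\begin{thm}\label{T:Main}
Fix $0<\e<1$, and fix $K$ sufficiently large in terms of $\e$. If $(n,\alpha)$ is $\e$-admissible and $n$ is large in terms of $\e$ and $K$, then $\Phi$ is strictly convex on $\cR_K$ and takes its minimum at an interior point $(s,u)$. As $n\to\infty$, we have, uniformly in $\alpha$,
\[
	b(n;\alpha)=(1+o(1))\,\Theta(u)\,\frac{e^{\Phi(s,u)}}{2\pi\sqrt{\det\Phi''(s,u)}},
\]
where $\Phi''$ denotes the Hessian matrix.
\end{thm}

\begin{rems}
(1) Neither $\e$ in the conditions $\alpha\ge\e$ and (G) can be replaced by $0$. If $\alpha=\frac1m$, then $\nu(\alpha)=m$, but $b(n;\alpha)=0$ for $m<n<4m$ by the Cauchy--Schwarz inequality. If $\alpha=1+\frac12+\dots+\frac1k$, then $\nu(\alpha)=\binom{k+1}2$, but $b(\nu(\alpha)+1;\alpha)=0$.

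(2) For a small absolute $\e$, the theorem applies to $\alpha=\srp(\lambda)$ for all but a proportion $O(e^{-c\sqrt n})$ of the $\lambda\in\cD_n$. To see this, take $s=\pi/\sqrt{12n}$ and $u=0$. The triples $\{2m,3m,6m\}$ with $\sqrt n<m<\frac32\sqrt n$ are disjoint. By Chernoff's bound, with probability $1-O(e^{-c\sqrt n})$ there are $\gg\sqrt n$ of them that meet $\lambda$ exactly in $\{3m,6m\}$. Each such pair can be replaced by $2m$ without changing $\srp(\lambda)$. Conditioning on $|\lambda|=n$ costs only a power of $n$, by \eqref{E:HR}.

(3) Each $\sigma_p$ is a probability on a cyclic group of order at most $n$, so $\Phi$ can be evaluated with polynomially many arithmetic operations.
\end{rems}

For fixed $\alpha$, the leading behavior can be made explicit. There are unique $A=A_\alpha>0$ and $B=B_\alpha>0$ with
\begin{equation}\label{E:AB}
	\int_0^\infty\frac{x\,dx}{1+e^{Ax+B/x}}=1,\qquad\int_0^\infty\frac{dx}{x\left(1+e^{Ax+B/x}\right)}=\alpha.
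\end{equation}

\begin{cor}\label{C:Growth}
For fixed rational $\alpha>0$ we have, as $n\to\infty$,
\[
	\log b(n;\alpha)=2A_\alpha\sqrt n-2(A_\alpha-\alpha B_\alpha)\frac{\sqrt n\log\log n}{\log n}+O\left(\frac{\sqrt n\log\log\log n}{\log n}\right).
\]
\end{cor}

In Graham's case, $2A_1\approx1.752$ and $2(A_1-B_1)\approx1.487$. For comparison, the constant in \eqref{E:HR} is $\pi/\sqrt3\approx1.814$. The second term comes from the product over primes.

We next turn to the threshold $n_\alpha$. For $\alpha\in[\e,\e^{-1}]$ with denominator $q$, van Doorn \cite{vD} proved that $n_\alpha\ll q\log^3q/\log\log q$, and he gave examples with $n_\alpha\gg q\log^2q$. Theorem \ref{T:Main} determines $n_\alpha$ asymptotically for every such $\alpha$ in terms of local data.

\begin{cor}\label{C:Threshold}
Fix $\e>0$. If $\alpha\ge\e$ and $\nu(\alpha)\to\infty$, then $n_\alpha\sim\nu(\alpha)$. If $\e\le\alpha\le\e^{-1}$ and the denominator of $\alpha$ tends to infinity, then
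\[
	n_\alpha\sim\nu(\alpha)\sim\sum_p\nu_p(\alpha).
\]
\end{cor}

In spite of its arithmetic definition, $b(n;\alpha)$ is eventually very regular in $n$. The following is the analogue of a theorem of Griffin, Ono, Rolen, and Zagier \cite{GORZ} on the partition function.

\begin{thm}\label{T:Jensen}
Fix $0<\e<1$ and $d\ge1$. If $(n,\alpha)$ is $\e$-admissible and $n$ is large in terms of $\e$ and $d$, then $b(n;\alpha)>b(n-1;\alpha)$, and the Jensen polynomial
\[
	\sum_{j=0}^d\binom djb(n-d+j;\alpha)X^j
\]
has $d$ distinct real zeros. In particular, $b(n;1)$ is eventually strictly increasing and log-concave.
\end{thm}

The proofs use the Circle Method in two variables, with the product measure familiar from Fristedt's work \cite{Fr}. Our treatment of the minor arcs descends from Croot's method \cite{Cr1,Cr2}, which was developed further in \cite{Bl,LS}. Clearing prime powers from a denominator one at a time goes back to Croot \cite{Cr1} and Martin \cite{Ma}, and a saddle point conditioned on congruences at large primes appears in \cite{Ra}. To allow arbitrary denominators, we prove an inequality between nearby local densities (Lemma \ref{L:Compare}). It shows that the primes are asymptotically independent however small the $\sigma_p$ are. We then prove a local limit theorem that passes from the random harmonic series to the Gaussian as $|u|$ grows.

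Section \ref{S:Prelim} collects facts on smooth numbers, sums of inverses, and $\Theta$. In Section \ref{S:Local}, we bound the minor arcs and separate the primes. Section \ref{S:Main} contains the proofs of the two theorems, and Section \ref{S:Cor} those of the corollaries. Section \ref{S:Outlook} lists some open problems.

\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}
Throughout, $n$ is large, $p$ and $\ell$ are primes, $e(x):=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. For a finite set $S$ of positive integers, $|S|$ is its sum and $\#S$ its cardinality. We write $m_p$ for the largest power of $p$ dividing $m$, and put
\[
	N:=\sqrt n,\qquad Q:=N^{\frac34},\qquad L:=\lcm(1,\dots,\lfloor Q\rfloor),\qquad\Lambda_p:=L_p^{-1}\Z_{(p)}.
\]
Then $\log L\sim Q$ and $\bigcap_p\Lambda_p=L^{-1}\Z$. A quantity is {\it negligible}, written $\negl$, if it is $O(n^{-C})$ for every $C$. Implied constants and small constants $c>0$ may depend on $\e$ and $K$. They do not depend on $\alpha$, except in Subsection \ref{SS:Growth}.

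If $X\in\{0,1\}$ is random, then $|\EE e(xX)|^2=1-4\Var(X)\sin^2(\pi x)$, so
\begin{equation}\label{E:Bern}
	|\EE e(xX)|\le\exp\left(-8\Var(X)\|x\|^2\right).
\end{equation}
Let $v_m:=w_m(1+w_m)^{-2}$ be the variance of the indicator of $m\in\lambda$, and let $U:=1+|u|$. We have $v_m\asymp e^{-|sm+u/m|}$. On $\cR_K$ we also have $\min(sm,|u|/m)\le\sqrt{s|u|}\le K$, and thus
\begin{equation}\label{E:vm}
	v_m\asymp e^{-sm-\frac Um}.
\end{equation}

\subsection{Divisors of $L$}

\begin{lem}\label{L:Smooth}
For $1\le x\le N\log N$, the interval $(x,2x]$ contains at least $\frac x2$ divisors of $L$. Moreover, at least $0.7N$ integers $m\in(N,2N]$ satisfy $6m\mid L$.
\end{lem}
\begin{proof}
If $x\le\frac Q2$, then every integer in the interval divides $L$. Otherwise, summing over prime powers $q$ and using Mertens' theorem, the number of non-divisors is at most
\[
	\sum_{Q<q\le2x}\left(\frac xq+1\right)\le\left(\log\frac43+o(1)\right)x<0.29x.
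\]
If $m\mid L$ and $6m\nmid L$, then $L_2$ or $L_3$ divides $m$. This happens for $O(N/Q)$ integers $m\le2N$.
\end{proof}

\subsection{Nearest multiples and sums of inverses}
Let $t\in\R$ and let $y$ be large. We call a positive integer $D\le e^{y/4}$ {\it good} if $\|\frac t{D\ell}\|<\frac1{4y}$ for at least three quarters of the primes $\ell\in(y,2y]$, and {\it bad} otherwise. If $D$ is bad, then for any $\ell_0$
\begin{equation}\label{E:Bad}
	\sum_{y<\ell\le2y,\ \ell\ne\ell_0}\left\|\frac t{D\ell}\right\|^2\gg\frac1{y\log y}.
\end{equation}

\begin{lem}\label{L:Good}
There is an integer $T$ such that $D\mid T$ and $|t-T|<\frac D2$ for every good $D$.
\end{lem}
\begin{proof}
If $\|\frac t{D\ell}\|<\frac1{4y}$, then some multiple of $D\ell$ has distance less than $\frac D2$ from $t$. It must be the multiple $T_D$ of $D$ that is nearest to $t$. Hence, for good $D$ and $D'$, the difference $T_D-T_{D'}$ is divisible by at least half of the primes in $(y,2y]$. Their product is at least $e^{(1/2+o(1))y}$, whereas $|T_D-T_{D'}|<e^{y/4}$. So $T_D=T_{D'}$.
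\end{proof}

Shparlinski \cite{Sh} showed that sums of inverses of small integers cover all residues modulo $p$. We need the following version.

\begin{lem}\label{L:Inverse}
Let $v>0$, let $k$ be large in terms of $v$, and suppose that $\log p\le k/\log^5k$. For $k<j\le4k$ with $p\nmid j$, let $X_j\in\{0,1\}$ be independent with variance at least $v$. Then $\sum_jX_j/j$ takes each value modulo $p$ with probability at least $\frac1{2p}$.
\end{lem}
\begin{proof}
Let $p\nmid h$. Choose an integer $a\equiv h\pmod p$ that is divisible by all $j\le4k$ coprime to $p$, and put $t:=\frac ap$. For these $j$ we have $\frac tj\equiv\frac{h\bar j}p\pmod1$, where $j\bar j\equiv1\pmod p$.

Take $y:=5\log k$, and let $D\ne p$ run over the $\gg k/\log^2k$ primes in $(\frac ky,\frac{2k}y]$. If some $D$ is good, then by Lemma \ref{L:Good} all good $D$ divide $a-pT$, which is non-zero and at most $pk$ in absolute value. So there are $O(\log(pk))$ good $D$, and at least half of the $D$ are bad. The products $D\ell$ are distinct and lie in $(k,4k]$. Thus \eqref{E:Bad}, with $\ell_0=p$, gives $\sum_j\|h\bar j/p\|^2\ge k/\log^4k$. By \eqref{E:Bern}, every non-trivial Fourier coefficient of the distribution is at most $\exp(-8vk/\log^4k)\le\frac1{2p}$ in absolute value. Fourier inversion gives the claim.
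\end{proof}

\subsection{The tilted random harmonic series}

\begin{lem}\label{L:Theta}
The function $\Theta$ is continuous and positive, and $\Theta(u)\to1$ as $|u|\to\infty$.
\end{lem}
\begin{proof}
We have $\Var Y_m\asymp e^{-U/m}$. Hence $\Var H_u\asymp U^{-1}$, and the third absolute moments of the terms of $H_u$ sum to $O(U^{-2})$. Applying \eqref{E:Bern} to the even $m\in(M,4M]$, where $M:=\max(U,2|t|)$, gives
\[
	|\EE e(tH_u)|\le\exp\left(-c\min\left(t^2/U,|t|\right)\right).
\]
So $\chi_u(x)\ll e^{-c|x|}$ uniformly in $u$. Continuity follows by dominated convergence. So does the limit, since $\chi_u(x)\to e^{-x^2/2}$ as $|u|\to\infty$ by Lyapunov's theorem.

By Fourier inversion, $\Theta(u)$ is a positive multiple of the density of $H_u$ at $0$. The above estimate shows that the sum over even $m$ has a bounded continuous density. The sum over odd $m$ has support $\R$, because its terms take two values asymptotic to $\pm\frac1{2m}$, the harmonic series diverges, and the tails tend to $0$ in probability. The convolution therefore has an everywhere positive density.
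\end{proof}

\section{Minor arcs and local densities}\label{S:Local}

In this section $K$ is any fixed constant, and all estimates are uniform for $(s,u)\in\cR_K$. We split the integers $m\le n$ into
\[
	\cF:=\{m\le n:m\mid L\},\qquad
	\cB_p:=\left\{m\le n:m_p>Q,\ m\le N^{\frac1{20}}\max(N,m_p)\right\}\quad(p\le n),
\]
and the set $\cI$ of all remaining $m\le n$. If $m\in\cB_p$, then $m/m_p\le N^{3/10}<Q$. Hence the {\it blocks} $\cB_p$ are disjoint, and $\frac1m\in\Lambda_\ell$ for $m\in\cB_p$ and $\ell\ne p$. Directly from the definition,
\begin{equation}\label{E:Block}
	\#\cB_p\ll N^{\frac3{10}},\qquad\srp(\cB_p)\ll\frac{\log N}Q.
\end{equation}
Every $m\in\cI$ exceeds $N^{21/20}$. Since $Q^3>n$, it satisfies $m_p>Q$ for at most two primes $p$.

\subsection{The parts dividing $L$}
Define
\[
	\varphi_0(\theta,t):=\EE e\big(\theta|\lambda\cap\cF|+t\srp(\lambda\cap\cF)\big),\qquad
	\cE(\theta,t):=\sum_{m\in\cF}v_m\left\|\theta m+\frac tm\right\|^2,
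\]
so that $|\varphi_0|\le e^{-8\cE}$ by \eqref{E:Bern}. The domain of integration and the major arc are
\[
	\mathbb T:=\left[-\tfrac12,\tfrac12\right]\times\left[-\tfrac L2,\tfrac L2\right],\qquad
	\fM:=\left\{|\theta|\le N^{-\frac75},\ |t|\le N^{\frac35}\right\}.
\]
Let $\cS:=\cF\cap(\frac N2,12N]$ and $G(t):=\sum_{m\in\cS}\|t/m\|^2$. We first separate the two variables.

\begin{lem}\label{L:Separate}
On $\mathbb T$ we have $\cE(\theta,t)\gg\min(N,N^3\theta^2)+G(t)$.
\end{lem}
\begin{proof}
By \eqref{E:vm}, $v_m\gg1$ on $\cS$. With $\gamma(m):=\theta m+\frac tm$, we have
\[
	\gamma(3m)+\gamma(6m)-\gamma(2m)=7m\theta,\qquad\gamma(2m)+\gamma(3m)+\gamma(6m)-\gamma(m)=10m\theta.
\]
Since $\gcd(7,10)=1$, it follows that $\sum_{m\in\cS_0}\|m\theta\|^2\ll\cE$, where $\cS_0:=\{N<m\le2N:6m\mid L\}$. By Lemma \ref{L:Smooth}, for each $1\le d\le\frac N{10}$ there are at least $\frac N5$ pairs $m,m+d\in\cS_0$. Hence $N\|d\theta\|^2\ll\cE$. If $\|d\theta\|\ge\frac14$ for one such $d$, then $\cE\gg N$. Otherwise $\|d\theta\|=d|\theta|$ for all of them, by induction, and $\cE\gg N^3\theta^2$. Finally,
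\[
	G(t)\ll\cE+\sum_{m\in\cS}\|m\theta\|^2\ll\cE+\min\left(N,N^3\theta^2\right)\ll\cE.\qedhere
\]
\end{proof}

\begin{prop}\label{P:Minor}
Both the supremum and the integral of $|\varphi_0|$ over $\mathbb T\setminus\fM$ are negligible.
\end{prop}
\begin{proof}
Take $y:=5\log N$. For each $p\le Q$, fix a multiple $d(p)\in(\frac Q2,Q]$ of $L_p$. Consider the numbers $D=d(p)r\le2N/y$, where $r\nmid d(p)$ is a prime in $(N^{1/4}/y,2N^{1/4}/y]$. There are $\gg N^{1/4}/\log^2N$ of them. Call $p$ {\it exceptional} for $t$ if all of them are bad, and let $z(t)$ be the number of exceptional primes.

For fixed $p$, the products $D\ell$ with $y<\ell\le2y$ are distinct and lie in $(\frac N2,4N]$. Such a product divides $L$ unless the $\ell$-part of $d(p)$ exceeds $Q/\ell$, which can happen for at most one $\ell$. So by \eqref{E:Bad}, the multiples of an exceptional prime contribute $\gg N^{1/4}/\log^4N$ to $G(t)$. As each $m\in\cS$ has $O(\log N)$ prime factors, we obtain
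\[
	G(t)\ge z(t)N^{\frac15}.
\]
By Lemma \ref{L:Good}, $t$ lies within $N/y$ of a multiple of $L/\prod_{p\text{ exceptional}}L_p$. (This is trivial if all $p\le Q$ are exceptional.) For $z\ge1$, the set of $|t|\le\frac L2$ with $z(t)=z$ therefore has measure at most $Q^z\cdot Q^z\cdot N\le N^{3z}$. By Lemma \ref{L:Separate}, $|\varphi_0|\le\exp(-czN^{1/5})$ there. The sum $\sum_{z\ge1}N^{3z}\exp(-czN^{1/5})$ is negligible.

If $z(t)=0$ and $|t|\le\frac L2$, then $|t|\le N/y$, and hence $G(t)\gg t^2/N$. These points form a subset of $\mathbb T$ of measure at most $N$, on which Lemma \ref{L:Separate} gives $\cE\gg N^{1/5}$ outside $\fM$.
\end{proof}

Since $\fM$ has measure $o(1)$, Fourier inversion on $\Z\times L^{-1}\Z$ shows that, for all $n'$ and $\beta$,
\begin{equation}\label{E:Atom}
	\PP\big(|\lambda\cap\cF|=n',\ \srp(\lambda\cap\cF)=\beta\big)\le\frac1L\iint_{\mathbb T}|\varphi_0|\le\frac1L.
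\end{equation}

\subsection{The remaining parts}
A congruence at $p$ can be corrected inside $\cB_p$ at small cost.

\begin{lem}\label{L:Repair}
Let $g$ be a power of $p$ with $Q<g\le nN^{-1/20}$. There is a set $R(g)\subset\cB_p$ such that:
\begin{enumerate}
	\item every $r\in R(g)$ satisfies $r\ge N$ and $r_p\le g$;
	\item $|R(g)|\ll\max(N,g)\log^5N$;
	\item the reciprocal sums of the subsets of $R(g)$ represent all classes of $g^{-1}\Z_{(p)}/\Lambda_p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k:=\log^2n$ and $J:=\{k<j\le4k:p\nmid j\}$. By Lemma \ref{L:Inverse}, the reciprocal sums of the subsets of $J$ cover all residues modulo $p$. For each power $q$ of $p$ with $Q<q\le g$, choose $a(q)$ coprime to $p$ with $N\le a(q)q\le3\max(N,q)$. Let $R(g)$ be the union of the sets $a(q)qJ$. Then $R(g)\subset\cB_p$, and (1) and (2) hold. The subsets of $a(q)qJ$ represent all classes of $q^{-1}\Z_{(p)}/pq^{-1}\Z_{(p)}$. Choosing them in decreasing order of $q$ gives (3).
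\end{proof}

If $m\in\cI$ and $m_p>Q$, then $\max(N,m_p)<mN^{-1/20}$. Thus $R(m_p)$ is defined, and
\begin{equation}\label{E:Cheap}
	|R(m_p)|=o\left(mN^{-\frac1{25}}\right).
\end{equation}
We use this in two ways. The first removes the parts in $\cI$ from a given partition.

\begin{lem}\label{L:Clean}
If $|\mu|\le n$, then there is a partition $\mu'$ with $\mu'\cap\cI=\emptyset$ and $|\mu'|\le|\mu|$ such that $\srp(\mu')-\srp(\mu)$ lies in $L^{-1}\Z$ and is $O(N^{-1/25})$.
\end{lem}
\begin{proof}
Remove the parts $m\in\mu\cap\cI$ one at a time. For each of the at most two primes with $m_p>Q$, change the intersection with $R(m_p)$ so as to restore the class of the reciprocal sum modulo $\Lambda_p$. No other prime is affected. By \eqref{E:Cheap}, the size decreases. Since $\frac1m\le mN^{-1/10}/n$ and $\srp(R(m_p))\le|R(m_p)|/n$, the reciprocal sum changes by $O(mN^{-1/25}/n)$. Now sum over $m$.
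\end{proof}

The second compares the values of
\[
	\tau_p(\beta):=\PP\big(\srp(\lambda\cap\cB_p)-\beta\in\Lambda_p\big).
\]

\begin{lem}\label{L:Compare}
For every $I\subset\cI$, every $\beta\in\mathbb Q$, and every set $\mathcal P$ of primes $p\le n$, we have
\[
	\prod_{p\in\mathcal P}\tau_p(\beta-\srp(I))\le\exp\left(2|I|N^{-\frac{26}{25}}\right)\prod_{p\in\mathcal P}\tau_p(\beta).
\]
\end{lem}
\begin{proof}
By induction we may assume that $I=\{m\}$. Only the at most two factors with $m_p>Q$ change. For such a prime, put $R:=R(m_p)$ and condition on $\lambda\cap(\cB_p\setminus R)$. Suppose that the event defining $\tau_p(\beta-\frac1m)$ is still possible. Since $\frac1m\in m_p^{-1}\Z_{(p)}$, Lemma \ref{L:Repair} (1) and (3) show that the event defining $\tau_p(\beta)$ is possible too. By \eqref{E:vm} and \eqref{E:Cheap}, its conditional probability is then at least
\[
	\prod_{r\in R}v_r\ge\exp\big(-O(|R|/N)\big)\ge\exp\left(-mN^{-\frac{26}{25}}\right).
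\]
Averaging gives $\tau_p(\beta)\ge\exp(-mN^{-26/25})\,\tau_p(\beta-\frac1m)$.
\end{proof}

We have $\PP(\lambda\cap\cI=I)\le\prod_{m\in I}w_m$. Also $w_m\exp(2mN^{-26/25})\le e^{-sm/2}$ for $m\in\cI$, and $\sum_{m\in\cI}e^{-sm/2}$ is negligible. Hence $\PP(\lambda\cap\cI=\emptyset)=1+\negl$ and, uniformly in $\mathcal P$ and $\alpha$,
\begin{equation}\label{E:Irregular}
	\sum_{\emptyset\ne I\subset\cI}\PP(\lambda\cap\cI=I)\prod_{p\in\mathcal P}\tau_p(\alpha-\srp(I))=\negl\prod_{p\in\mathcal P}\tau_p(\alpha).
\end{equation}

\subsection{The product over primes}\label{SS:Product}
Assume now that $\nu_p(\alpha)\le n$ for all $p$, as is the case for admissible pairs. Then $\sigma_p>0$ for $p\le n$, and $\alpha\in\Z_{(p)}$ for $p>n$. Define
\[
	\Omega:=\left\{\lambda\subset\{1,\dots,n\}\setminus\cI:\srp(\lambda)-\alpha\in L^{-1}\Z\right\},\qquad
	e^{\Psi(s,u)}:=\frac1L\sum_{\lambda\in\Omega}e^{s(n-|\lambda|)+u(\alpha-\srp(\lambda))}.
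\]
A set $\lambda$ that avoids $\cI$ lies in $\Omega$ if and only if $\srp(\lambda\cap\cB_p)-\alpha\in\Lambda_p$ for all $p\le n$. So, with $Z:=\prod_{m\le n}(1+w_m)$,
\begin{equation}\label{E:Psi}
	e^\Psi=e^{sn+u\alpha}Z\,\frac{\PP(\Omega)}L,\qquad\PP(\Omega)=\left(1+\negl\right)\prod_{p\le n}\tau_p(\alpha).
\end{equation}

\begin{prop}\label{P:Euler}
The set $\Omega$ is non-empty. On $\cR_K$, the function $\Phi-\Psi$ and its partial derivatives of order at most two are negligible.
\end{prop}
\begin{proof}
The event $\srp(\lambda)-\alpha\in\Lambda_p$ depends only on $\lambda\setminus\cF$. By \eqref{E:Irregular} with $\mathcal P=\{p\}$, its probability is $(1+\negl)\tau_p(\alpha)$. Fix $\lambda\setminus\cF$ in this event. Then $\srp(\lambda)-\alpha\in\Z_{(p)}$ if and only if the integer $L\srp(\lambda\cap\cF)$ lies in a prescribed class modulo $L_p$. The non-trivial Fourier coefficients of its distribution modulo $L_p$ are $\varphi_0(0,hL/L_p)$ with $0<|h|\le L_p/2$. They are negligible by Proposition \ref{P:Minor}. Therefore
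\begin{equation}\label{E:sigma}
	\sigma_p=\left(1+\negl\right)\frac{\tau_p(\alpha)}{L_p}.
\end{equation}
In particular, every $\tau_p(\alpha)$ is positive, so $\Omega\ne\emptyset$. Multiplying over $p\le n$ and using \eqref{E:Psi} shows that $\Phi-\Psi$ is negligible, and this holds equally on $\cR_{2K}$.

Each third derivative of $\Phi-\Psi$ is a signed sum of $O(n)$ third cumulants of random variables bounded by $n^2$, and so is $O(n^7)$. Approximating the first and second derivatives by difference quotients of step $n^{-C}$, with $C$ arbitrarily large, gives the remaining claim.
\end{proof}

Let $\PP^*$ denote $\PP$ conditioned on $\Omega$. Under $\PP^*$, the sets $\lambda\cap\cF$ and $\lambda\cap\cB_p$ ($p\le n$) remain independent, and the law of $\lambda\cap\cF$ is unchanged. Put
\[
	\varphi(\theta,t):=\EE^*e\big(\theta(|\lambda|-n)+t(\srp(\lambda)-\alpha)\big).
\]

\begin{prop}\label{P:Major}
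For $(s,u)\in\cR_K$ and $0\le j\le n$, we have
\[
	b(n-j;\alpha)=e^{\Psi(s,u)-sj}\left(\iint_\fM\varphi(\theta,t)e(j\theta)\,d\theta\,dt+\negl\right).
\]
\end{prop}
\begin{proof}
Let $E$ be the event that $|\lambda|=n-j$ and $\srp(\lambda)=\alpha$. Then $b(n-j;\alpha)=e^{s(n-j)+u\alpha}Z\,\PP(E)$. Given $\lambda\cap\cI=I$, the event $E$ imposes one congruence on each block, and it then prescribes the size and reciprocal sum of $\lambda\cap\cF$. By \eqref{E:Atom}, its conditional probability is at most $L^{-1}\prod_{p\le n}\tau_p(\alpha-\srp(I))$. By \eqref{E:Irregular}, the non-empty sets $I$ contribute $\negl\PP(\Omega)/L$ to $\PP(E)$. The empty set contributes
\[
	\PP(\Omega)\PP^*(E)=\frac{\PP(\Omega)}L\iint_{\mathbb T}\varphi(\theta,t)e(j\theta)\,d\theta\,dt.
\]
Since $|\varphi|\le|\varphi_0|$, the claim follows from Proposition \ref{P:Minor} and \eqref{E:Psi}.
\end{proof}

\section{Proof of Theorem \ref{T:Main} and Theorem \ref{T:Jensen}}\label{S:Main}

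Throughout this section $(n,\alpha)$ is $\e$-admissible.

\subsection{The major arc}
Let $\Sigma=(\Sigma_{ij})$ be the covariance matrix of $(|\lambda|,\srp(\lambda))$ under $\PP^*$. Then
\begin{equation}\label{E:Moments}
	\nabla\Psi=\big(n-\EE^*|\lambda|,\ \alpha-\EE^*\srp(\lambda)\big),\qquad\Psi''=\Sigma.
\end{equation}
Write $V(\theta,t)$ for the variance of $\theta|\lambda|+t\srp(\lambda)$ under $\PP^*$. We split it as $V=V_0+V_1$, where $V_0=\sum_{m\in\cF}v_m(\theta m+\frac tm)^2$ and $V_1$ comes from the blocks. We do not assume that $V_1$ is small compared to $V_0$.

\begin{lem}\label{L:Free}
Let $(s,u)\in\cR_K$. Then $V_0(\theta,t)\asymp N^3\theta^2+t^2/U$ on $\R^2$, and $\varphi_0\ll\exp(-c\sqrt{V_0})$ on $\fM$.
\end{lem}
\begin{proof}
The upper bound for $V_0$ follows from \eqref{E:vm}. Let $(\theta,t)\in\fM$. By Lemma \ref{L:Separate}, $\cE\gg N^3\theta^2$. Put $x:=\max(U,2|t|)\ll N$. For $x<m\le2x$, we have $v_m\gg1$ and $\|t/m\|=|t|/m$. So Lemma \ref{L:Smooth} gives
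\[
	\frac{t^2}x\ll\sum_{m\in\cF\cap(x,2x]}\left\|\frac tm\right\|^2\ll\cE+x^3\theta^2\ll\cE.
\]
Thus $\cE\gg N^3\theta^2+\min(t^2/U,|t|)$ on $\fM$. Since $V_0\ge\cE$, the lower bound for $V_0$ holds near the origin, and hence everywhere by homogeneity. Since $|t|\ge\sqrt{t^2/U}$, we also get $1+\cE\gg\sqrt{V_0}$, which gives the bound for $\varphi_0$.
\end{proof}

\begin{lem}\label{L:Blocks}
Let $(s,u)\in\cR_K$, and let $W_p$ be $\theta|\lambda\cap\cB_p|+t\srp(\lambda\cap\cB_p)$ minus its mean under $\PP^*$. On $\fM$,
\[
	\prod_{p\le n}\EE^*e(W_p)=\exp\left(-2\pi^2\left(1+O\left(N^{-\frac1{15}}\right)\right)V_1(\theta,t)+\negl\right).
\]
\end{lem}
\begin{proof}
Among the subsets of $\cB_p$ that satisfy the congruence at $p$, let $S$ have the least size. Comparing the weight of any other such subset with that of $S$ gives
\[
	\PP^*\left(|\lambda\cap\cB_p|>|S|+N^{\frac43}\right)\le2^{\#\cB_p}\exp\left(-sN^{\frac43}+|u|\srp(\cB_p)\right).
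\]
This is negligible by \eqref{E:Block}, since $sN^{4/3}\gg N^{1/3}$. As $|W_p|\le n^2$ always, it follows that
\[
	W_p\ll|\theta|N^{\frac43}+|t|\frac{\log N}Q\ll N^{-\frac1{15}}
\]
outside an event of negligible probability. Hence $\EE^*W_p^2\ll N^{-2/15}$ and, by Taylor's theorem,
\[
	\EE^*e(W_p)=1-2\pi^2\left(1+O\left(N^{-\frac1{15}}\right)\right)\EE^*W_p^2+\negl.
\]
Take logarithms and sum over $p$.
\end{proof}

\subsection{The saddle point}

\begin{lem}\label{L:PlusMinus}
Let $\eta:=\frac\e{200}$. There are $\lambda^\pm\in\Omega$ with $|\lambda^\pm|\le(1-\frac\e2)n$, $\srp(\lambda^+)\ge\alpha+\eta$, and $\srp(\lambda^-)\le\alpha-\eta$.
\end{lem}
\begin{proof}
In case (G), Lemma \ref{L:Clean} gives $\lambda^0\in\Omega$ with $|\lambda^0|\le(1-\e)n$ and $\srp(\lambda^0)=\alpha+o(1)$. The interval $(4N,8N]$ contains at least $2N$ divisors of $L$, and at most $\frac N4$ of them belong to $\lambda^0$. Adding $\lfloor\frac{\e N}{20}\rfloor$ of the others gives $\lambda^+$.

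In case (L), apply Lemma \ref{L:Clean} to a partition that attains $\nu_p(\alpha)$, and intersect the result with $\cB_p$. The union $\lambda^0$ of these sets over $p\le n$ lies in $\Omega$ and has size at most $(1-\e)n$. Adding all positive integers up to $Q$ gives $\lambda^+$, because $Q^2=o(n)$ and $\log Q=\frac38\log n$.

To construct $\lambda^-$ in either case, put $Q':=N/\log^7N$, and keep only those parts of $\lambda^0$ that have a prime power factor $q>Q'$. Treating the parts above and below $N\log N$ separately, their reciprocal sum is at most
\[
	\frac n{(N\log N)^2}+\sum_{Q'<q\le N\log N}\frac1q\sum_{j\le\log^8N}\frac1j\ll\frac{(\log\log N)^2}{\log N}.
\]
The congruence at $p$ can now fail only if $p$ has a power in $(Q,Q']$. If $g$ is the largest such power, then the discrepancy lies in $g^{-1}\Z_{(p)}$, and no element of $R(g)$ has been kept. So we can restore the congruence by adding a subset of $R(g)$. In total this adds $O(Q'N\log^5N)=o(n)$ to the size. Since the new parts are at least $N$, it adds $o(1)$ to the reciprocal sum. The resulting $\lambda^-\in\Omega$ has $\srp(\lambda^-)=o(1)$, while $\alpha\ge\e$.
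\end{proof}

\begin{prop}\label{P:Saddle}
If $K$ is large in terms of $\e$, then $\Phi$ is strictly convex on $\cR_K$ and takes its minimum in the interior.
\end{prop}
\begin{proof}
By Lemma \ref{L:Free}, the eigenvalues of $\Psi''$ are $\gg1/N$. So $\Phi''$ is positive definite by Proposition \ref{P:Euler}. We have
\[
	\Psi(1/N,0)\le N+\sum_{m\ge1}\log\left(1+e^{-m/N}\right)\le2N.
\]
It therefore suffices to show that $\Psi\ge3N$ on the boundary of $\cR_K$. Let $\mu:=\lambda^-$ if $u\ge0$, and $\mu:=\lambda^+$ otherwise. The term of $\mu$ in the definition of $\Psi$ gives
\[
	\Psi(s,u)\ge\frac\e2sn+\eta|u|-\log L.
\]
This is at least $\eta KN-o(N)$ if $s=K/N$ or $|u|=KN$. On the remaining side we have $s=1/(KN)$. At least $\frac{KN}4$ divisors $m$ of $L$ in $(KN,2KN]$ are not in $\mu$, and each has $w_m\ge e^{-3}$. Any set of them may be added to $\mu$ without leaving $\Omega$. Hence $\Psi\ge\frac{KN}4\log(1+e^{-3})-o(N)$ on this side. Both bounds exceed $3N$ for large $K$.
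\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}

\begin{proof}
Let $(s,u)$ be the minimum from Proposition \ref{P:Saddle}, and put $\Delta:=\det\Sigma$. Then $N^2\ll\Delta\le n^8$. By Proposition \ref{P:Euler}, we have $e^\Psi\sim e^\Phi$ and $\Delta\sim\det\Phi''$. By Lemma \ref{L:Theta}, $\Theta$ is bounded away from $0$. In view of Proposition \ref{P:Major}, it thus remains to prove that
\begin{equation}\label{E:Goal}
	2\pi\sqrt\Delta\iint_\fM\varphi(\theta,t)\,d\theta\,dt=\Theta(u)+o(1).
\end{equation}
For uniformity, it is enough to do so along every sequence of admissible pairs with $n\to\infty$ on which either $|u|\to\infty$ or $u\to u_0\in\R$.

Put $\kappa:=\sqrt{\Sigma_{22}/\Delta}$, and change variables by
\[
	x_1:=\frac{2\pi\theta}\kappa,\qquad x_2:=\frac{2\pi(\Sigma_{12}\theta+\Sigma_{22}t)}{\sqrt{\Sigma_{22}}}.
\]
Then $4\pi^2V=x_1^2+x_2^2$ and $dx_1\,dx_2=4\pi^2\sqrt\Delta\,d\theta\,dt$. Lemmas \ref{L:Free} and \ref{L:Blocks} give
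\begin{equation}\label{E:Dominate}
	\varphi\ll\exp\left(-c\sqrt{x_1^2+x_2^2}\right)\qquad\text{on }\fM.
\end{equation}
So we only need the pointwise limit of $\varphi$. Fix $(x_1,x_2)$. By Lemma \ref{L:Free}, $\theta\ll N^{-3/2}$ and $t\ll\sqrt U$, and hence $(\theta,t)\in\fM$ for large $n$. Since $\nabla\Phi=0$, Proposition \ref{P:Euler} and \eqref{E:Moments} show that $(|\lambda|,\srp(\lambda))$ has mean $(n,\alpha)$ up to a negligible error. We may therefore center all variables.

Suppose first that $|u|\to\infty$. By \eqref{E:vm},
\[
	\sum_{m\in\cF}v_m\left|\theta m+\frac tm\right|^3\ll N^4|\theta|^3+\frac{|t|^3}{U^2}\ll N^{-\frac12}+U^{-\frac12}\to0.
\]
As in Lyapunov's theorem, the parts in $\cF$ then contribute a factor $e^{-2\pi^2V_0}+o(1)$. By Lemma \ref{L:Blocks}, the blocks contribute $e^{-2\pi^2V_1}+o(1)$. Thus $\varphi\to e^{-(x_1^2+x_2^2)/2}$.

Suppose next that $u\to u_0$. By \eqref{E:Block} and the disjointness of the blocks,
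\[
	V_1(0,1)\le\sum_{p\le n}\srp(\cB_p)^2\ll\frac{\log^2N}Q\to0.
\]
Hence $\Sigma_{22}\to\Var H_{u_0}$. Both $V_1(\theta,t)$ and $t$ are bounded, and therefore so is $V_1(\theta,0)$. The Cauchy--Schwarz inequality now gives
\[
	|\Sigma_{12}\theta|\le|\theta|\sum_{m\in\cF}v_m+\sqrt{V_1(\theta,0)V_1(0,1)}\to0.
\]
Consequently $2\pi t\to x_2/\sqrt{\Var H_{u_0}}$. The parts $m\le\log N$ thus contribute a factor tending to $\chi_{u_0}(x_2)$, and their share of $4\pi^2V$ tends to $x_2^2$. For the other $m\in\cF$, the third moments sum to $O(N^{-1/2}+\log^{-2}N)$. Together with the blocks, these parts contribute a factor tending to $e^{-x_1^2/2}$.

In both cases we have shown that
\begin{equation}\label{E:Limit}
	\varphi\to e^{-x_1^2/2}\chi(x_2),
\end{equation}
where $\chi(x)=e^{-x^2/2}$ in the first case and $\chi=\chi_{u_0}$ in the second. By dominated convergence, the left-hand side of \eqref{E:Goal} tends to $\frac1{\sqrt{2\pi}}\int_\R\chi$. By Lemma \ref{L:Theta}, this is the limit of $\Theta(u)$.
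\end{proof}

\subsection{Proof of Theorem \ref{T:Jensen}}

\begin{proof}
We keep the notation of the previous proof and argue along the same sequences. Taking $x_1=1$ there shows that $\kappa\ll N^{-3/2}$. Also $\kappa\ge\Sigma_{11}^{-1/2}\ge n^{-2}$. For fixed real $X$, Proposition \ref{P:Major} gives
\begin{multline*}
	\frac{2\pi\sqrt\Delta}{\kappa^de^\Psi}\sum_{j=0}^d\binom djb(n-j;\alpha)\big(e^s(\kappa X-1)\big)^j\\
	=\frac1{2\pi}\iint_\fM\left(\frac{1-e^{i\kappa x_1}}\kappa+Xe^{i\kappa x_1}\right)^d\varphi\,dx_1\,dx_2+o(1).
\end{multline*}
The expression in parentheses is bounded by $|x_1|+|X|$ and tends to $X-ix_1$. By \eqref{E:Dominate} and \eqref{E:Limit}, the left-hand side converges to a positive multiple of
\[
	\frac1{\sqrt{2\pi}}\int_\R(X-ix)^de^{-x^2/2}\,dx.
\]
This is the $d$-th Hermite polynomial, whose zeros are real and simple. The left-hand side is a real polynomial of degree at most $d$, so for large $n$ it has $d$ distinct real zeros $X_1,\dots,X_d=O(1)$. The Jensen polynomial vanishes at the reciprocals of the numbers $e^s(\kappa X_i-1)$, which proves the claim on its zeros. For $d=1$ we obtain
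\[
	b(n;\alpha)=e^s(1+O(\kappa))\,b(n-1;\alpha).
\]
Since $s\gg1/N$ and $\kappa\ll N^{-3/2}$, this gives $b(n;\alpha)>b(n-1;\alpha)$.
\end{proof}

\section{Proof of Corollary \ref{C:Growth} and Corollary \ref{C:Threshold}}\label{S:Cor}

\subsection{Proof of Corollary \ref{C:Growth}}\label{SS:Growth}
Here $\alpha$ is fixed, so that $\alpha\in L^{-1}\Z$ for large $n$. For $A,B>0$, let
\[
	F(A,B):=\int_0^\infty\log\left(1+e^{-Ax-\frac Bx}\right)dx.
\]

\begin{lem}\label{L:PrimeSum}
Let $s=A/N$ and $u=BN$. Uniformly for $(A,B)$ in a compact subset of $(0,\infty)^2$,
\[
	\sum_{p\le n}\log\sigma_p=-F(A,B)\frac{N\log\log N}{\log N}+O\left(\frac{N\log\log\log N}{\log N}\right).
\]
\end{lem}
\begin{proof}
Put
\[
	P_1:=\frac N{\log N(\log\log N)^6},\qquad P_2:=\frac{N\log\log N}{\log N},\qquad Z(p):=\prod_{j\le n/p}(1+w_{pj}).
\]
The integrand of $F$ is bounded and unimodal, and it decays exponentially. Hence $\log Z(p)=NF/p+O(1)$ for $p\le N$, and $\log Z(p)\ll e^{-sp}$ for $p>N$. We consider four ranges.

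If $p\le Q$, then $\tau_p(\alpha)\ge\PP(\lambda\cap\cB_p=\emptyset)\ge e^{-1/(sQ)}$. By \eqref{E:sigma} and Chebyshev's bound, these primes contribute $O(N/\log N)$.

If $Q<p\le P_1$, then with probability $1-o(1)$ no part is divisible by $p^2$. On this event, apply Lemma \ref{L:Inverse} with $k=N/p$ to the parts $pj$ with $k<j\le4k$, conditioning on all other parts. This gives $\sigma_p\ge\frac1{3p}$, so these primes contribute $O(P_1)$.

If $P_1<p\le P_2$, we use $Z(p)^{-1}\le\sigma_p\le1$. By Mertens' theorem, these primes contribute $O(N\log\log\log N/\log N)$.

Finally, let $p>P_2$. Then $\sigma_pZ(p)=\sum_S\prod_{j\in S}w_{pj}$, where $S$ runs over the sets of positive integers up to $n/p$ with $\srp(S)\in p\Z_{(p)}$. If such an $S$ has size $M>0$, then $p$ divides the positive integer $\lcm(S)\srp(S)$. Landau's bound \cite{La} $\log\lcm(S)\ll\sqrt{M\log M}$ now gives $\sqrt M\gg\log N/\sqrt{\log\log N}$. Hence $spM\ge6\sqrt M$ for large $n$. Since $\#\cD_M\le e^{2\sqrt M}$, we obtain
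\[
	0\le\sigma_pZ(p)-1\le e^{-\frac{sp}2}\sum_{M\ge1}e^{-\sqrt M}\ll e^{-\frac{sp}2}.
\]
These primes therefore contribute
\[
	-\sum_{p>P_2}\log Z(p)+O\left(\frac N{\log N}\right)=-NF\sum_{P_2<p\le N}\frac1p+O\left(\frac N{\log N}\right),
\]
and Mertens' theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Growth}]
The function $h(A,B):=A+\alpha B+F(A,B)$ has positive definite Hessian. It tends to infinity as $A+B\to\infty$ or $A\to0$. It extends continuously to $B=0$, where its derivative in $B$ is $-\infty$. So $h$ has a unique critical point $(A_\alpha,B_\alpha)$ in $(0,\infty)^2$, which is its minimum and is characterized by \eqref{E:AB}. Integration by parts gives $F(A_\alpha,B_\alpha)=A_\alpha-\alpha B_\alpha$, and hence the minimum value is $2A_\alpha$.

Let $\delta:=\log\log N/\log N$. We have $\log Z=NF+O(1)$. On a small closed disc around $(A_\alpha,B_\alpha)$, Lemma \ref{L:PrimeSum} thus gives
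\[
	\frac1N\Phi\left(\frac AN,BN\right)=h(A,B)-\delta F(A,B)+O\left(\frac{\log\log\log N}{\log N}\right).
\]
For large $n$, the left-hand side takes its minimum over the disc in the interior. If $K$ is large, then by convexity this is also its minimum over $\cR_K$. The minimum of $h-\delta F$ over the disc is $2A_\alpha-\delta(A_\alpha-\alpha B_\alpha)+O(\delta^2)$. Since $\nu(\alpha)$ is finite, Theorem \ref{T:Main} applies and gives $\log b(n;\alpha)=\min_{\cR_K}\Phi+O(\log n)$. Substituting $N=\sqrt n$ yields the corollary.
\end{proof}

\subsection{Proof of Corollary \ref{C:Threshold}}

\begin{proof}
Clearly $\nu(\alpha)\le n_\alpha$. For every $0<\e'<\min(\e,1)$, Theorem \ref{T:Main} shows that $b(n;\alpha)>0$ whenever $n$ is large in terms of $\e'$ and $n\ge\nu(\alpha)/(1-\e')$. This proves the first claim.

Now let $\e\le\alpha\le\e^{-1}$. If a prime power $p^k>1$ divides the denominator of $\alpha$, then $\nu(\alpha)\ge\nu_p(\alpha)\ge p^k$. So both $\nu(\alpha)$ and $\sum_p\nu_p(\alpha)$ tend to infinity with the denominator. Case (L) of Theorem \ref{T:Main} then gives $n_\alpha\le(1+o(1))\sum_p\nu_p(\alpha)$.

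For the reverse inequality, take $n:=\nu(\alpha)$. Apply Lemma \ref{L:Clean} to a partition $\mu\in\cD_n$ with $\srp(\mu)=\alpha$. Then $\srp(\mu'\cap\cB_p)-\alpha\in\Lambda_p$ for all $p\le n$. For $Q<p\le n$, this gives $\nu_p(\alpha)\le|\mu'\cap\cB_p|$. For $p\le Q$, we argue as in the proof of Lemma \ref{L:Repair}. Adding subsets of $qJ$ for $q=L_p,L_p/p,\dots,p$ moves the difference into $\Z_{(p)}$, and it increases the size by $O(Q\log^4n)$. Since $\nu_p(\alpha)=0$ for $p>n$, we conclude that
\[
	\sum_p\nu_p(\alpha)\le|\mu'|+O\left(Q^2\log^4n\right)\le(1+o(1))\nu(\alpha).\qedhere
\]
\end{proof}

\section{Outlook}\label{S:Outlook}

Three questions remain. First, Theorem \ref{T:Main} does not cover the window $\nu(\alpha)\le n\le(1+o(1))\nu(\alpha)$, in which $b(n;\alpha)$ can vanish. It would be interesting to know how large $n_\alpha-\nu(\alpha)$ can be, and also what happens as $\alpha\to0$.

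Second, we have not made the bounds for $n$ explicit. From which point on is $b(n;1)$ increasing, and from which point on is it log-concave?

Third, one can prescribe $\sum_{m\in\lambda}f(m)$ for a polynomial $f$ in place of $|\lambda|$. Lemma \ref{L:Separate} uses that the size is linear in the parts. For higher degree one would need estimates for Weyl sums over the divisors of $L$ instead.

\end{document}
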